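\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,bm,ytableau}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\ytableausetup{centertableaux,boxsize=1.2em}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[The integral expression for Schur multiple zeta values]
{A short proof of the integral expression for Schur multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Murahara, and Onozuka expressed every Schur multiple zeta value whose index is constant along the diagonals as the integral attached to a 2-labeled poset. We give a short proof of their theorem. The poset is again a skew Young diagram, so a single Jacobi--Trudi formula applies to both the series and the integral and reduces the theorem to the case of one column. A deformation to multiple polylogarithms takes care of the divergent columns.
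\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schur multiple zeta values}
Let $\mathbb{N}=\{1,2,\dots\}$, and let $\lambda$ be a connected skew Young diagram. A filling of $\lambda$ by numbers is semi-standard if it increases weakly from left to right and strictly from top to bottom. The semi-standard fillings $f\colon\lambda\to\mathbb{N}$ form the set $\SSYT(\lambda)$. To an index $\bm{k}\colon\lambda\to\mathbb{N}$, Nakasuji, Phuksuwan, and Yamasaki \cite{NPY} attached the series
\[
\zeta(\bm{k})=\sum_{f\in\SSYT(\lambda)}\ \prod_{v\in\lambda}\frac{1}{f(v)^{\bm{k}(v)}}.
\]
The index is admissible if $\bm{k}(v)\ge2$ whenever $v$ has neither a right nor a lower neighbor in $\lambda$. The series then converges, and its sum is a Schur multiple zeta value. A single column gives the multiple zeta value $\zeta(k_1,\dots,k_r)=\sum_{0<m_1<\dots<m_r}m_1^{-k_1}\cdots m_r^{-k_r}$.

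\subsection{Yamamoto's integral expression}
Let $X$ be a 2-labeled poset, that is, a finite poset with a map $\delta\colon X\to\{\circ,\bullet\}$. Yamamoto \cite{Yam17} introduced the integral
\[
I(X)=\int_{\Delta(X)}\prod_{v\in X}\omega_{\delta(v)}(t_v),
\qquad
\omega_\circ(t)=\frac{dt}{t},\quad \omega_\bullet(t)=\frac{dt}{1-t},
\]
where $\Delta(X)$ consists of the $(t_v)\in(0,1)^X$ such that $v<w$ implies $t_v<t_w$. We regard a skew Young diagram as a poset by declaring each box smaller than its right and lower neighbors. A diagram filled with $\circ$ and $\bullet$ thus has an integral.

\subsection{Main theorem}
Number the diagonals of $\lambda$ by $1,\dots,r$ from the top right to the bottom left. Throughout the paper, $\bm{k}$ is diagonally constant, with value $k_x$ on the $x$-th diagonal. Replace the $x$-th diagonal by $k_x$ consecutive diagonals occupying the same columns, and fill the first of them with $\bullet$ and the others with $\circ$. This produces a 2-labeled poset $P(\bm{k})$, which is written in coordinates in Definition \ref{def:P}. Our purpose is to give a short proof of the following theorem, whose ribbon case goes back to \cite{NPY}.

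\begin{thm}[Hirose--Murahara--Onozuka {\cite[Theorems 1.2 and 2.5]{HMO}}]\label{main}
For every admissible and diagonally constant index $\bm{k}$, we have
\[
\zeta(\bm{k})=I(P(\bm{k})).
\]
\end{thm}

\begin{ex}\label{ex:square}
For the $2\times2$ square with $(k_1,k_2,k_3)=(1,2,1)$, the theorem reads
\[
\zeta\left(\ \begin{ytableau} 2&1\\ 1&2\end{ytableau}\ \right)
=I\left(\ \begin{ytableau} \bullet&\bullet\\ \circ&\bullet\\ \bullet&\circ\end{ytableau}\ \right).
\]
\end{ex}

We know of two earlier proofs. In \cite{HMO}, both sides are extended to functions of several real variables, which are shown to obey the same five recursions by integrating generalized Vandermonde determinants. Yamamoto \cite{Yam24} proved a finite analogue by means of connected sums with a determinant as the connector. The theorem follows from it as a limit of Riemann sums (see \cite{FLY} for such a limit in a cyclic setting). Both proofs carry a kernel that links the two sides across the diagram, one diagonal at a time, and both distinguish the ways in which adjacent diagonals can meet.

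The proof below needs neither a kernel nor this case distinction, and the only integral it evaluates is $\int_0^u t^{l-1}dt$. Since $\lambda$ and $P(\bm{k})$ are both skew Young diagrams, each side is a Jacobi--Trudi determinant. The entries correspond to single columns, and for a single column the theorem is classical. The one obstacle is that the entries may diverge: in Example \ref{ex:square} the determinant would be $\zeta(1,2)\zeta(2,1)-\zeta(2)\zeta(1,2,1)$. We remove it by a deformation which depends only on the diagonal, and which therefore preserves both determinants.

\begin{rem}
Our two lemmas are classical in substance, and we prove both in full. Lemma \ref{lem:JT} is the Lindstr\"om--Gessel--Viennot argument \cite{Lin,GV}, written for measures. For Schur multiple zeta values this determinant is due to \cite{NPY}, and a version with general discrete weights is in \cite{BC}. Lemma \ref{lem:col} is the iterated integral expression of multiple polylogarithms. For this, and for the use of polylogarithms to regularize divergent values, see \cite{Gon}.

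The closest precedents for our strategy are the following. Nakasuji and Ohno \cite{NO} used the Jacobi--Trudi formula to lift the duality relation from convergent columns to skew diagrams. Yamamoto \cite[Section 2]{Yam24} passed from a column to a row by an identity common to both sides of his finite formula. What we add is the use of the determinant on the integral side, together with the deformation of Section \ref{sec:gen}.
\end{rem}

\section{Formal description of Theorem \ref{main}}

Number the columns of $\lambda$ by $1,\dots,n$ from right to left, and write $[j,x]$ for the box in the $j$-th column and on the $x$-th diagonal. Its lower neighbor is $[j,x+1]$ and its left neighbor is $[j+1,x+1]$. Since $\lambda$ is a skew Young diagram, we have
\begin{equation}\label{eq:shape}
\lambda=\{[j,x]:1\le j\le n,\ a_j<x\le b_j\}
\end{equation}
for integers $0=a_1<\dots<a_n$ and $b_1<\dots<b_n=r$ with $a_j<b_j$. A filling $(t_{j,x})$ is semi-standard if and only if
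\begin{equation}\label{eq:ss}
t_{j,x}<t_{j,x+1}\qquad\text{and}\qquad t_{j+1,x+1}\le t_{j,x}
\end{equation}
hold whenever the boxes concerned exist.

\begin{defn}\label{def:P}
Put $K_0=0$ and $K_x=k_1+\dots+k_x$. The poset $P(\bm{k})$ is the diagram
\[
\{[j,p]:1\le j\le n,\ K_{a_j}<p\le K_{b_j}\}
\]
with the order generated by $[j,p]<[j,p+1]$ and $[j+1,p+1]<[j,p]$. The label of $[j,p]$ is $\bullet$ if $p-1\in\{K_0,\dots,K_{r-1}\}$, and $\circ$ otherwise.
\end{defn}

Since $K_x$ increases strictly with $x$, this diagram is again of the form \eqref{eq:shape}.

\begin{rem}
This is the poset of \cite[Theorem 2.5]{HMO}. There our box $[j,p]$ is the lattice point $(p,y)$ with $y=p+1-2j$, so that our generating relations become $(p,y)<(p+1,y+1)$ and $(p+1,y-1)<(p,y)$. A diagram is encoded there by a word whose letters tell how the set of columns changes from one diagonal to the next. The poset is formed by inserting, at the $x$-th diagonal, $k_x-1$ copies of the letter $\diagup$, each followed by the label $\circ$. This letter sends $(p,y)$ to $(p+1,y+1)$, so it repeats the set of columns, as in Definition \ref{def:P}.
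\end{rem}

\section{Generalization}\label{sec:gen}

\begin{defn}
Let $c=(c_0,\dots,c_r)$ satisfy $1=c_0>c_1>\dots>c_r>0$, and put $z_x=c_x/c_{x-1}\in(0,1)$. For $K_{x-1}<p\le K_x$, let $\omega_p$ be the measure which vanishes outside $(0,c_x)$ and is given on this interval by
\[
\omega_p(t)=
\begin{cases}
dt/(c_{x-1}-t) & \text{if } p=K_{x-1}+1,\\
dt/t & \text{otherwise}.
\end{cases}
\]
We set
\[
\zeta_c(\bm{k})=\sum_{(m_{j,x})\in\SSYT(\lambda)}\ \prod_{[j,x]\in\lambda}\frac{z_x^{m_{j,x}}}{m_{j,x}^{k_x}},
\qquad
I_c(\bm{k})=\int_{\Delta(P(\bm{k}))}\ \prod_{[j,p]\in P(\bm{k})}\omega_p(t_{j,p}).
\]
\end{defn}

Theorem \ref{main} is a limiting case of the following identity.

\begin{thm}\label{gen}
For every diagonally constant index $\bm{k}$, we have $\zeta_c(\bm{k})=I_c(\bm{k})$.
\end{thm}

\begin{ex}
For the index of Example \ref{ex:square}, the proof shows that both sides equal
\[
\begin{vmatrix}
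\Li_{1,2}(z_1,z_2) & \Li_{1,2,1}(z_1,z_2,z_3)\\
\Li_{2}(z_2) & \Li_{2,1}(z_2,z_3)
\end{vmatrix},
\]
where $\Li_{l_1,\dots,l_d}(y_1,\dots,y_d)=\sum_{0<m_1<\dots<m_d}\prod_i y_i^{m_i}m_i^{-l_i}$.
\end{ex}

\section{Proof of the Main Theorem}

\begin{lem}\label{lem:JT}
Let $\lambda$ be any diagram of the form \eqref{eq:shape}, and let $\mu_1,\dots,\mu_r$ be $\sigma$-finite Borel measures on $(0,\infty)$. Put
\[
e(a,b)=\int_{t_{a+1}<\dots<t_b}\mu_{a+1}(t_{a+1})\cdots\mu_b(t_b)\qquad(a<b),
\]
together with $e(a,a)=1$ and $e(a,b)=0$ for $a>b$. If all $e(a_i,b_j)$ are finite, then
\[
\int\prod_{[j,x]\in\lambda}\mu_x(t_{j,x})=\det\bigl(e(a_i,b_j)\bigr)_{1\le i,j\le n},
\]
where the integral is over the semi-standard fillings of $\lambda$ by positive real numbers.
\end{lem}

\begin{proof}
For a permutation $\pi$ of $\{1,\dots,n\}$, let $A_\pi$ be the set of arrays consisting of $n$ columns
\[
0=t_{j,a_{\pi(j)}}<t_{j,a_{\pi(j)}+1}<\dots<t_{j,b_j}\qquad(1\le j\le n).
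\]
It is empty if $a_{\pi(j)}>b_j$ for some $j$. Give each nonzero entry $t_{j,x}$ the measure $\mu_x$. Then $A_\pi$ has measure $|A_\pi|=\prod_j e(a_{\pi(j)},b_j)$, so the determinant is $\sum_\pi\sgn(\pi)|A_\pi|$.

Call $(j,x)$ a \emph{defect} of an array if $t_{j,x}$ and $t_{j+1,x+1}$ both exist and $t_{j,x}<t_{j+1,x+1}$. In an array with defects, select the one with the largest $x$ and, for this $x$, the smallest $j$. The entry $t_{j+1,x}$ exists because $t_{j+1,x+1}>0$. Exchange the initial segments $(t_{j,y})_{y\le x}$ and $(t_{j+1,y})_{y\le x}$.

The new $(j+1)$-st column is increasing because $(j,x)$ was a defect. The new $j$-th column is also increasing. Indeed, this is clear if $x=b_j$. Otherwise $x+2\le b_{j+1}$ and $(j,x+1)$ was not a defect, so the old entries satisfy
\[
t_{j+1,x}<t_{j+1,x+2}\le t_{j,x+1}.
\]
Hence the new array lies in $A_{\pi\circ(j\ j+1)}$. It still has the defect $(j,x)$, since $t_{j+1,x}<t_{j+1,x+1}$. This defect is again the selected one, because the pairs with higher priority involve no entry that was moved. The exchange is therefore a sign-reversing involution. It preserves measure, since for fixed $\pi$, $j$, and $x$ it only renames the variables and keeps their second subscripts. Thus the arrays with defects cancel.

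If $\pi(j)>\pi(j+1)$, then $(j,a_{\pi(j)})$ is a defect of every array in $A_\pi$, so only $\pi=\mathrm{id}$ remains. In $A_{\mathrm{id}}$ no defect involves a zero entry, because $a_j+1\le a_{j+1}$. Hence the arrays without defects, with their zeros deleted, are exactly the fillings satisfying \eqref{eq:ss}.
\end{proof}

\begin{lem}\label{lem:col}
For $0\le a<b\le r$, we have
\[
\int_{t_{K_a+1}<\dots<t_{K_b}}\ \prod_{p=K_a+1}^{K_b}\omega_p(t_p)
=\sum_{0<m_{a+1}<\dots<m_b}\ \prod_{x=a+1}^{b}\frac{z_x^{m_x}}{m_x^{k_x}}<\infty.
\]
\end{lem}

\begin{proof}
Let $m\ge0$ be an integer and $0<u\le c_x$. Expanding the geometric series and integrating its positive terms $k_x$ times, we obtain
\[
\int_{0<t_1<\dots<t_{k_x}<u}\Bigl(\frac{t_1}{c_{x-1}}\Bigr)^{m}
\frac{dt_1}{c_{x-1}-t_1}\frac{dt_2}{t_2}\cdots\frac{dt_{k_x}}{t_{k_x}}
=\sum_{l>m}\frac{(u/c_{x-1})^l}{l^{k_x}}
=\sum_{l>m}\frac{z_x^l}{l^{k_x}}\Bigl(\frac{u}{c_x}\Bigr)^{l}.
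\]
Apply this for $x=a+1,\dots,b$ in turn, starting from $m=0$. For $x<b$ the upper limit is $u=t_{K_x+1}<c_{x+1}<c_x$, and for $x=b$ it is $u=c_b$. The resulting series converges since every $z_x<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Apply Lemma \ref{lem:JT} to $\lambda$, where $\mu_x$ is the discrete measure with mass $z_x^m/m^{k_x}$ at each $m\in\mathbb{N}$. Its left-hand side is $\zeta_c(\bm{k})$. Apply it also to $P(\bm{k})$ with the measures $\omega_p$. Its left-hand side is now $I_c(\bm{k})$, since the fillings with two equal entries form a null set. When $a_i<b_j$, the $(i,j)$ entries of the two matrices are finite and equal by Lemma \ref{lem:col}. They are both $1$ when $a_i=b_j$, and both $0$ when $a_i>b_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c_x=1-x\varepsilon$ with $0<\varepsilon<1/r$, and let $\varepsilon\to0$. Each term of $\zeta_c(\bm{k})$ tends to the corresponding term of $\zeta(\bm{k})$ from below, so $\zeta_c(\bm{k})\to\zeta(\bm{k})$.

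Let $F_\varepsilon$ and $F$ be the integrands of $I_c(\bm{k})$ and $I(P(\bm{k}))$ with respect to Lebesgue measure on $\Delta(P(\bm{k}))$. Then $F_\varepsilon\to F$ pointwise, so Fatou's lemma and Theorem \ref{gen} give $\int F\le\zeta(\bm{k})<\infty$. For $0<t<c_x$ we have $c_{x-1}-t>\varepsilon$, and hence
\[
1-t=(c_{x-1}-t)+(x-1)\varepsilon\le r\,(c_{x-1}-t).
\]
As $P(\bm{k})$ has $|\lambda|$ boxes labeled $\bullet$, it follows that $0\le F_\varepsilon\le r^{|\lambda|}F$. By dominated convergence and Theorem \ref{gen},
\[
I(P(\bm{k}))=\lim_{\varepsilon\to0}I_c(\bm{k})=\lim_{\varepsilon\to0}\zeta_c(\bm{k})=\zeta(\bm{k}).\qedhere
\]
\end{proof}

\end{document}
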